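\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\extra}{\mathsf{E}_\alpha}
\newcommand{\ed}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\argmin}{argmin}

\title[A short convergence proof for the EVBDF2 scheme]{A short convergence proof for the extrapolated variational BDF2 scheme}
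\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gallou\"et, Natale and Todeschi on the convergence of their extrapolated BDF2 scheme to the Fokker--Planck equation. The proof sums one scalar inequality, obtained from one optimal coupling per time step. It needs no geodesic interpolation, no differentiability of the Wasserstein distance and no discrete integration by parts. The same sum proves their second theorem, on convergence to EVI flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a compact convex set with nonempty interior, and let $V:\Omega\to\R$ be Lipschitz. This paper deals with the time discretization of the Fokker--Planck equation
\begin{equation}\label{eq:fp}
\partial_t\varrho=\Delta\varrho+\dv(\varrho\nabla V)\quad\text{on }(0,T)\times\Omega\,,\qquad \varrho(0)=\rho_0\,,
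\end{equation}
with no-flux boundary conditions. Jordan, Kinderlehrer and Otto \cite{JKO} recognized this equation as the gradient flow, for the Wasserstein distance $W_2$, of the energy
\begin{equation}\label{eq:energy}
\Ec(\rho)=\int_\Omega \rho\log\rho+V\rho\,,
\end{equation}
which is set to $+\infty$ when $\rho$ has no density. Their variational scheme is of order one. To reach order two, Gallou\"et, Natale and Todeschi \cite{GNT} start each minimization from an extrapolation of the last two iterates, and they prove convergence under two assumptions on the extrapolation. Our aim is a simpler proof of that result.

\subsection{Description of the scheme and main results}
Fix $0\le\beta<1$ and $\alpha=1+\beta$; the BDF2 method corresponds to $\beta=1/3$. Fix also a map $\extra:\Pc_2(\R^d)\times\Pc_2(\R^d)\to\Pc_2(\R^d)$. For $N\ge1$ put $\tau=T/N$, $t_n=n\tau$ and $h=(1-\beta)\tau$. The EVBDF2 scheme of \cite{GNT} defines, for $n\ge2$,
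\begin{equation}\label{eq:scheme}
\sigma_n=\extra(\rho_{n-2},\rho_{n-1})\,,\qquad
\rho_n\in\argmin_{\rho\in\Pc(\Omega)}\ W_2^2(\rho,\sigma_n)+2h\,\Ec(\rho)\,.
\end{equation}
The starting value $\rho_1\in\Pc(\Omega)$ may depend on $N$. We always assume that
\begin{equation}\label{eq:init}
W_2^2(\rho_0,\rho_1)\le C\tau\,,\qquad \Ec(\rho_1)\le\Ec(\rho_0)\,.
\end{equation}
Here and below, constants $C$ do not depend on $N$ or $n$. The discrete curve is given by $\varrho_\tau(0)=\rho_0$ and $\varrho_\tau(t)=\rho_n$ for $t\in(t_n,t_{n+1}]$.

Write $\la\varphi,\mu\ra=\int\varphi\ed\mu$ and $L=\Delta-\nabla V\cdot\nabla$. Let $\Dc$ be the space of all $\varphi\in C_c^\infty(\R^d)$ such that $\nabla\varphi\cdot n_{\partial\Omega}=0$ wherever the normal $n_{\partial\Omega}$ is defined.

\begin{definition}[\cite{GNT}]
The map $\extra$ is \emph{$\theta$-dissipative} if, for all $\mu_0,\mu_1$,
\begin{equation}\label{eq:diss}
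W_2(\mu_1,\extra(\mu_0,\mu_1))\le\theta\,W_2(\mu_0,\mu_1)\,.
\end{equation}
It is \emph{consistent} if each $\varphi\in\Dc$ admits a constant $C_\varphi$ such that, for all $\mu_0,\mu_1\in\Pc(\Omega)$,
\begin{equation}\label{eq:cons}
|\la\varphi,\extra(\mu_0,\mu_1)-\alpha\mu_1+\beta\mu_0\ra|\le C_\varphi W_2^2(\mu_0,\mu_1)\,.
\end{equation}
\end{definition}

By a \emph{distributional solution} of \eqref{eq:fp} we mean a continuous curve $\varrho:[0,T]\to\Pc(\Omega)$, having a density for a.e.\ $t$, such that
\begin{equation}\label{eq:weak}
\la\varphi(t),\varrho(t)\ra-\la\varphi(0),\rho_0\ra=\int_0^t\la\partial_s\varphi(s)+L\varphi(s),\varrho(s)\ra\ed s
\end{equation}
for all $t\in(0,T]$ and all $\varphi\in C_c^\infty([0,t]\times\R^d)$ with $\varphi(s)\in\Dc$ for every $s$. The main result is \cite[Theorem 1.2]{GNT}.

\begin{theorem}\label{th:fp}
Let $\rho_0\in\Pc(\Omega)$, let $\Ec$ be given by \eqref{eq:energy}, and let $\extra$ be consistent and $\theta$-dissipative with $\theta<1/2$. Then every subsequence of $(\varrho_\tau)$ has a further subsequence that converges, uniformly in $W_2$, to a distributional solution of \eqref{eq:fp}. The whole sequence converges whenever this solution is unique, in particular if $\partial\Omega$ is smooth.
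\end{theorem}

The statement in \cite{GNT} does not mention subsequences, but its proof extracts one and does not address uniqueness. On an arbitrary convex set the extraction cannot be avoided, as Example \ref{ex:corners} shows.

The second result of \cite{GNT} concerns the \emph{metric extrapolation}
\begin{equation}\label{eq:metric}
\extra(\mu_0,\mu_1)=\argmin_{\mu\in\Pc_2(\R^d)}\Fc(\mu)\,,\qquad
\Fc(\mu)=\alpha W_2^2(\mu,\mu_1)-\beta W_2^2(\mu,\mu_0)\,.
\end{equation}

\begin{theorem}\label{th:evi}
Let $\Ec:\Pc(\Omega)\to\R\cup\{+\infty\}$ be lower semicontinuous and $\lambda$-convex along generalized geodesics, with $\lambda\ge0$ and $\Ec(\rho_0)<\infty$. Let $\extra$ be given by \eqref{eq:metric}. Then $\varrho_\tau$ converges, uniformly in $W_2$, to the unique absolutely continuous curve $\varrho$ with $\varrho(0)=\rho_0$ that satisfies the Evolution Variational Inequality (EVI)
\begin{equation}\label{eq:evi}
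\tfrac12W_2^2(\varrho(t),\nu)-\tfrac12W_2^2(\varrho(s),\nu)\le\int_s^t\Big(\Ec(\nu)-\Ec(\varrho(r))-\tfrac\lambda2W_2^2(\varrho(r),\nu)\Big)\ed r
\end{equation}
for all $0\le s\le t\le T$ and all $\nu\in\Pc(\Omega)$ of finite energy.
\end{theorem}

We obtain both theorems by following a fixed scalar quantity $f(\rho_n)$ along the scheme. Since $\alpha=1+\beta$, the expression $f(\rho_n)-\alpha f(\rho_{n-1})+\beta f(\rho_{n-2})$ is the increment of $f(\rho_n)-\beta f(\rho_{n-1})$, so an upper bound for it can simply be summed. The choice $f=\la\varphi,\cdot\ra$ gives Theorem \ref{th:fp}, and the choice $f=\frac12W_2^2(\cdot,\nu)$ gives Theorem \ref{th:evi}.

\subsection{Relation with previous works}
The only earlier proof of these theorems that we know is that of \cite{GNT}. Like ours, it follows the pattern of \cite{JKO}: energy estimate, compactness, optimality conditions. For Theorem \ref{th:fp} it interpolates the iterates by geodesics and obtains compactness from the Benamou--Brenier formula. It then quotes the differentiability of $W_2^2$ along solutions of the continuity equation. Finally, it tests against space-time functions, which requires a discrete integration by parts and a splitting of the error into several terms. Theorem \ref{th:evi} is given a separate passage to the limit.

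All these steps are dispensed with here. Section \ref{sec:analysis} uses only couplings and the triangle inequality from optimal transport, and it replaces the whole of \cite[Section 3]{GNT}. Sections \ref{sec:metric} and \ref{sec:evi} are not needed for Theorem \ref{th:fp}. They prove Theorem \ref{th:evi} for every $\beta<1$, whereas the estimate used in \cite{GNT} requires $\beta<1/2$. They also deduce the consistency of \eqref{eq:metric} in a few lines, in place of the entropic regularization and $\Gamma$-convergence argument of \cite[Lemma 4.11]{GNT}. Section \ref{sec:further} covers two points that the original argument leaves out, namely data of infinite entropy and convergence of the whole sequence.

Most of the ingredients are known. The competitor in Section \ref{sec:fp} is that of \cite{JKO}, and freezing the test function in time is common for the JKO scheme (see, e.g., \cite{RW}). For $f=\frac12W_2^2(\cdot,\nu)$, the telescoping sum appears in \cite[Section 5]{GNT}, following the work of Matthes and Plazotta \cite{MP} on a different BDF2 scheme. The convexity of $\Fc$ is due to \cite{MP}, and Lemma \ref{lem:metric} is contained in \cite[Section 4.3]{GNT}; we reprove both. The dual theory of \eqref{eq:metric}, developed in \cite{GNT2}, is not used. In Section \ref{sec:further}, the $BV$ bound is of the kind found in \cite{Pl}, and the use of a concave function of the energy is the \L ojasiewicz device (see \cite{BB} for the Wasserstein setting).

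\section{Preliminaries and notation}\label{sec:prelim}

We use the following standard facts \cite{AGS,San}. The number $W_2^2(\mu,\nu)$ is the minimum of $\Ex|X-Y|^2$ over random variables $X\sim\mu$ and $Y\sim\nu$, and two couplings can be glued along a common marginal. For the distance $W_2$, the space $\Pc_2(\R^d)$ is complete, while $\Pc(\Omega)$ is compact and carries the weak-$*$ topology. The energy \eqref{eq:energy} is lower semicontinuous. Hence, in both theorems, $\Ec$ is bounded below and \eqref{eq:scheme} has a minimizer, which has finite energy. We abbreviate
\[
\delta_n=W_2(\rho_n,\rho_{n-1})\,,\qquad \Ec_n=\Ec(\rho_n)\,.
\]

The sublevel sets of \eqref{eq:energy} are uniformly integrable. By the Dunford--Pettis theorem, the map $\mu\mapsto\la\psi,\mu\ra$ is therefore $W_2$-continuous on each of them, for every $\psi\in L^\infty(\Omega)$.

Finally, let $\xi\in C_c^\infty(\R^d;\R^d)$ satisfy $\xi\cdot n_{\partial\Omega}=0$. Then its flow $(\Phi_s)_{s\in\R}$ preserves $\Omega$. Indeed, at a corner every outer normal is a nonnegative combination of limits of $n_{\partial\Omega}$ \cite[Theorem 25.6]{Rock}. If $P$ denotes the projection onto $\Omega$, we thus have $(x-Px)\cdot\xi(Px)=0$ for all $x$. Along a trajectory this gives
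\[
\Big|\frac{\mathrm d}{\mathrm ds}\frac{|x-Px|^2}2\Big|=\big|(x-Px)\cdot(\xi(x)-\xi(Px))\big|\le\Lip(\xi)\,|x-Px|^2,
\]
and Gronwall's lemma applies.

\section{Analysis of the EVBDF2 scheme}\label{sec:analysis}

\subsection{Classical estimate and passage to the limit}
In this subsection $\Ec$ is any proper lower semicontinuous energy. We call the discrete solutions \emph{stable} if, for some $p>1$,
\begin{equation}\label{eq:stable}
\sum_{n=1}^N\tau\Big(\frac{\delta_n}\tau\Big)^p\le C\,,\qquad
\limsup_{N\to\infty}\Ec(\varrho_\tau(t))<\infty\quad\text{for all }t\in(0,T]\,.
\end{equation}

\begin{lemma}\label{lem:stable}
If $\extra$ is $\theta$-dissipative, then
\begin{equation}\label{eq:step}
\delta_n^2+ch\,\Ec_n\le q\,\delta_{n-1}^2+ch\,\Ec_{n-1}\qquad(n\ge2)
\end{equation}
with $c=4$ and $q=4\theta^2$. If \eqref{eq:step} holds for some fixed $c>0$ and $0\le q<1$, and $\Ec_0<\infty$, then the discrete solutions are stable with $p=2$.
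\end{lemma}

\begin{proof}
By \eqref{eq:diss}, $W_2(\rho_{n-1},\sigma_n)\le\theta\delta_{n-1}$. The triangle inequality and the competitor $\rho_{n-1}$ in \eqref{eq:scheme} give
\[
\delta_n^2+4h\Ec_n\le2\theta^2\delta_{n-1}^2+2\big(W_2^2(\rho_n,\sigma_n)+2h\Ec_n\big)\le4\theta^2\delta_{n-1}^2+4h\Ec_{n-1}\,.
\]
For the second claim, sum \eqref{eq:step} and use \eqref{eq:init} to get
\[
(1-q)\sum_{n=2}^m\delta_n^2+ch\,\Ec_m\le q\delta_1^2+ch\,\Ec_1\le C\tau\qquad(m\ge2)\,.
\]
Since $\Ec$ is bounded below, both parts of \eqref{eq:stable} follow.
\end{proof}

\begin{proposition}\label{prop:limit}
Assume that the discrete solutions are stable.
\begin{enumerate}
\item[(i)] Every subsequence of $(\varrho_\tau)$ has a further subsequence converging uniformly to an absolutely continuous curve $\varrho$, with $\varrho(0)=\rho_0$ and $\Ec(\varrho(t))<\infty$ for $t>0$.
\item[(ii)] Let $f:\Pc(\Omega)\to\R$ be continuous. Let $g:\{\Ec<\infty\}\to\R$ be bounded below, and lower semicontinuous on each sublevel set of $\Ec$. If
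\begin{equation}\label{eq:key}
f(\rho_n)-\alpha f(\rho_{n-1})+\beta f(\rho_{n-2})+h\,g(\rho_n)\le C(\delta_n^2+\delta_{n-1}^2)\qquad(n\ge2)\,,
\end{equation}
then every such limit satisfies
\begin{equation}\label{eq:limit}
f(\varrho(t))-f(\varrho(s))+\int_s^tg(\varrho(r))\ed r\le0\qquad(0\le s\le t\le T)\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $\gamma=1-1/p$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{n\in I}\delta_n\le C(\tau\,\#I)^\gamma\qquad\text{for all }I\subset\{1,\dots,N\}\,.
\end{equation}
Hence $W_2(\varrho_\tau(s),\varrho_\tau(t))\le C(|t-s|+\tau)^\gamma$. A diagonal subsequence converges on a countable dense set of times, and by this bound it converges uniformly. Again by \eqref{eq:holder}, the increments of $\varrho$ over finitely many disjoint intervals of total length $\ell$ add up to at most $C\ell^\gamma$. So $\varrho$ is absolutely continuous. Its energy is finite for $t>0$ by lower semicontinuity.

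(ii) By continuity we may take $s>0$. Let $s\in(t_m,t_{m+1}]$ and $t\in(t_k,t_{k+1}]$, where $m\ge1$ for $N$ large. Summing \eqref{eq:key} over $m<n\le k$ yields
\[
\Big[f(\rho_n)-\beta f(\rho_{n-1})\Big]_{n=m}^{n=k}+(1-\beta)\int_{t_{m+1}}^{t_{k+1}}g(\varrho_\tau(r))\ed r\le C\sum_{n=1}^N\delta_n^2\,.
\]
By \eqref{eq:holder}, $\delta_n\le C\tau^\gamma$ and $\sum_n\delta_n\le C$. So the right-hand side tends to $0$, and the bracket tends to $(1-\beta)\big(f(\varrho(t))-f(\varrho(s))\big)$. For each $r>0$, the measures $\varrho_\tau(r)$ eventually lie in one sublevel set of $\Ec$, whence $\liminf g(\varrho_\tau(r))\ge g(\varrho(r))$. Fatou's lemma gives \eqref{eq:limit}.
\end{proof}

\subsection{Convergence towards the Fokker--Planck equation}\label{sec:fp}

\begin{proof}[Proof of Theorem \ref{th:fp}]
The discrete solutions are stable by Lemma \ref{lem:stable} (by Lemma \ref{lem:singular} if $\Ec_0=\infty$). Let $\varrho$ be a limit given by Proposition \ref{prop:limit}(i).

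Fix $n\ge2$ and an optimal coupling $(X,Y)$ of $\rho_n$ and $\sigma_n$. Let $\xi$ and $\Phi_s$ be as in Section \ref{sec:prelim}, and use the law of $\Phi_s(X)$ as a competitor in \eqref{eq:scheme}. Its entropy is that of $\rho_n$ minus $\Ex\log\det D\Phi_s(X)$, by a change of variables. Therefore
\[
s\mapsto\Ex\Big[\,|\Phi_s(X)-Y|^2+2h\big(V(\Phi_s(X))-\log\det D\Phi_s(X)\big)\Big]
\]
is minimal at $s=0$. Since $X$ has a density, $V$ is almost surely differentiable at $X$. Differentiating at $s=0$ by dominated convergence, we obtain
\begin{equation}\label{eq:EL}
\Ex\big[\xi(X)\cdot(X-Y)\big]=h\,\la\dv\xi-\nabla V\cdot\xi,\rho_n\ra\,.
\end{equation}
Take $\xi=\nabla\varphi$ with $\varphi\in\Dc$. Taylor's formula at $X$ then shows that
\[
\la\varphi,\rho_n-\sigma_n\ra-h\la L\varphi,\rho_n\ra\le\tfrac12\|D^2\varphi\|_\infty\Ex|X-Y|^2\le C(\delta_n+\theta\delta_{n-1})^2.
\]
By consistency, $\la\varphi,\sigma_n-\alpha\rho_{n-1}+\beta\rho_{n-2}\ra\le C_\varphi\delta_{n-1}^2$. The sum of these two inequalities is \eqref{eq:key} for $f=\la\varphi,\cdot\ra$ and $g=-\la L\varphi,\cdot\ra$. As $L\varphi\in L^\infty(\Omega)$, this $g$ is bounded, and continuous on sublevel sets of $\Ec$. Proposition \ref{prop:limit}(ii), applied to $\pm\varphi$, gives
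\begin{equation}\label{eq:frozen}
\la\varphi,\varrho(t)-\varrho(s)\ra=\int_s^t\la L\varphi,\varrho(r)\ra\ed r\qquad(\varphi\in\Dc)\,.
\end{equation}

If $\varphi$ depends on time, apply \eqref{eq:frozen} on $[s,t]$ to $\partial_s\varphi(s)\in\Dc$, and integrate over $s\in[0,t]$. By Fubini's theorem,
\[
\la\varphi(t)-\varphi(0),\varrho(t)\ra-\int_0^t\la\partial_s\varphi(s),\varrho(s)\ra\ed s=\int_0^t\la L\varphi(r)-L\varphi(0),\varrho(r)\ra\ed r\,.
\]
Adding \eqref{eq:frozen} for $\varphi(0)$ on $[0,t]$ gives \eqref{eq:weak}. If the solution is unique, all subsequential limits agree and the whole sequence converges. Uniqueness for smooth $\partial\Omega$ is Lemma \ref{lem:unique}.
\end{proof}

\section{Metric extrapolation in Wasserstein space}\label{sec:metric}

Let $Z\sim\zeta\in\Pc_2(\R^d)$, and let $(X_0,Z)$ and $(X_1,Z)$ be optimal couplings. The laws $\omega_s$ of $X_s=(1-s)X_0+sX_1$ form a \emph{generalized geodesic with base $\zeta$}. A functional $\Jc$ is \emph{$\kappa$-convex} along it if
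\[
\Jc(\omega_s)\le(1-s)\Jc(\omega_0)+s\Jc(\omega_1)-\tfrac\kappa2s(1-s)\Ex|X_0-X_1|^2\qquad(0\le s\le1)\,.
\]
In Theorem \ref{th:evi}, as in \cite{GNT}, this is assumed for endpoints in $\Pc(\Omega)$ and for any base. Suppose that it holds for one base and all endpoints, with $\kappa\ge0$, and that $\mu$ minimizes $\Jc$. Taking $\omega_0=\mu$ and $\omega_1=\nu$, and letting $s\to0$, we get
\begin{equation}\label{eq:growth}
\Jc(\mu)+\tfrac\kappa2W_2^2(\mu,\nu)\le\Jc(\nu)\qquad\text{for all }\nu\,.
\end{equation}
For every square-integrable $Y$ we have
\[
\Ex|X_s-Y|^2=(1-s)\Ex|X_0-Y|^2+s\,\Ex|X_1-Y|^2-s(1-s)\Ex|X_0-X_1|^2.
\]
The choice $Y=Z$ shows that $W_2^2(\cdot,\zeta)$ is $2$-convex along generalized geodesics with base $\zeta$. Choosing $Y\sim\mu_0$ optimally coupled to $X_s$ shows that $-W_2^2(\cdot,\mu_0)$ is $(-2)$-convex along all of them.

\begin{lemma}\label{lem:metric}
Problem \eqref{eq:metric} has a unique solution $\mu_\alpha$, and for all $\nu\in\Pc_2(\R^d)$,
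\begin{equation}\label{eq:four}
W_2^2(\mu_\alpha,\nu)\le\alpha W_2^2(\mu_1,\nu)-\beta W_2^2(\mu_0,\nu)+\alpha\beta W_2^2(\mu_0,\mu_1)\,.
\end{equation}
\end{lemma}

\begin{proof}
The triangle inequality and the identity $\alpha x^2-\beta(x+y)^2+\alpha\beta y^2=(x-\beta y)^2$ give $\Fc\ge-\alpha\beta W_2^2(\mu_0,\mu_1)$. As $\alpha-\beta=1$, the functional $\Fc$ is $2$-convex along generalized geodesics with base $\mu_1$. Taking $s=1/2$, we see that every minimizing sequence is Cauchy. Since $\Fc$ is continuous, it has a unique minimizer. Now combine \eqref{eq:growth} with the lower bound on $\Fc$.
\end{proof}

Inequality \eqref{eq:four} also contains both hypotheses that Theorem \ref{th:fp} places on $\extra$. To see this we recall the easy half of Kantorovich duality. Let $\psi$ be smooth, with $\frac12|x|^2-\psi$ convex on a convex set carrying $\mu$ and $\mu'$, and let $\nu=(\Id-\nabla\psi)_\#\mu$. Then
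\begin{equation}\label{eq:kant}
\la\psi,\mu'-\mu\ra\le\tfrac12W_2^2(\mu',\nu)-\tfrac12W_2^2(\mu,\nu)\,.
\end{equation}
Indeed, let $X\sim\mu$ and $Y=X-\nabla\psi(X)$, and couple $X'\sim\mu'$ optimally with $Y$. The convex function $x\mapsto\frac12|x-Y|^2-\psi(x)$ has a critical point at $X$, so its value at $X'$ is at least its value at $X$. Taking expectations gives \eqref{eq:kant}.

\begin{proposition}
The metric extrapolation is $\beta$-dissipative. It satisfies \eqref{eq:cons} for all $\varphi\in C_c^\infty(\R^d)$, with $C_\varphi=\frac12\alpha\beta\|D^2\varphi\|_\infty$.
\end{proposition}

\begin{proof}
For dissipativity, take $\nu=\mu_1$ in \eqref{eq:four}. For consistency, normalize $\|D^2\varphi\|_\infty\le1$ and take $\nu=(\Id-\nabla\varphi)_\#\mu_1$. By \eqref{eq:kant} and \eqref{eq:four},
\begin{align*}
\la\varphi,\mu_\alpha-\alpha\mu_1+\beta\mu_0\ra
&=\la\varphi,\mu_\alpha-\mu_1\ra+\beta\la\varphi,\mu_0-\mu_1\ra\\
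&\le\tfrac12\big(W_2^2(\mu_\alpha,\nu)-\alpha W_2^2(\mu_1,\nu)+\beta W_2^2(\mu_0,\nu)\big)\le\tfrac12\alpha\beta W_2^2(\mu_0,\mu_1)\,.
\end{align*}
The same bound holds for $-\varphi$.
\end{proof}

\section{Convergence in the EVI sense}\label{sec:evi}

\begin{proof}[Proof of Theorem \ref{th:evi}]
Fix $\nu\in\Pc(\Omega)$ of finite energy. The functional in \eqref{eq:scheme} is $(2+2\lambda h)$-convex along generalized geodesics with base $\sigma_n$. By \eqref{eq:growth},
\[
(1+\lambda h)W_2^2(\rho_n,\nu)+2h\Ec_n\le W_2^2(\sigma_n,\nu)+2h\Ec(\nu)\,.
\]
Bound $W_2^2(\sigma_n,\nu)$ by \eqref{eq:four}. With $f=\frac12W_2^2(\cdot,\nu)$ and $g=\Ec-\Ec(\nu)+\lambda f$, the result reads
\[
f(\rho_n)-\alpha f(\rho_{n-1})+\beta f(\rho_{n-2})+h\,g(\rho_n)\le\tfrac12\alpha\beta\,\delta_{n-1}^2\,.
\]
For $\nu=\rho_{n-1}$ this implies \eqref{eq:step} with $c=2$ and $q=\beta^2<1$, so the discrete solutions are stable. For fixed $\nu$ it is \eqref{eq:key}. Proposition \ref{prop:limit} therefore provides subsequential limits, and all of them satisfy \eqref{eq:evi}.

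It remains to recall why \eqref{eq:evi} has at most one solution (cf.\ \cite[Chapter 4]{AGS}). Given two solutions, set $D(s,s')=\frac12W_2^2(\varrho(s),\varrho'(s'))$. Their energies are integrable in time, by \eqref{eq:evi} with $\nu=\rho_0$. For $r>0$, the derivative in $t$ of $\iint_{[t,t+r]^2}D$ is
\[
\int_t^{t+r}\big(D(t+r,s')-D(t,s')\big)\ed s'+\int_t^{t+r}\big(D(s,t+r)-D(s,t)\big)\ed s\,.
\]
Apply \eqref{eq:evi} to both integrands. The energy terms cancel, so the derivative is nonpositive. Dividing by $r^2$ and letting $r\to0$, we find $D(t,t)\le D(0,0)=0$.
\end{proof}

The differential form of the EVI follows from \eqref{eq:evi} and the lower semicontinuity of $\Ec$. It holds at every $t\in(0,T)$ if the derivative is read as an upper right derivative. Lemma \ref{lem:metric} and the proof above are unchanged if the minimum in \eqref{eq:metric} is taken over $\Pc(\Omega)$.

\section{Singular data and uniqueness of the limit}\label{sec:further}

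We return to the energy \eqref{eq:energy}. Nothing in this section is needed for finite-energy data and convergence along subsequences, which is the case treated by the proof in \cite{GNT}.

\subsection{Data of infinite entropy}

\begin{lemma}\label{lem:singular}
If $\extra$ is $\theta$-dissipative with $\theta<1/2$, the discrete solutions are stable with $p=3/2$, for every $\rho_0\in\Pc(\Omega)$.
\end{lemma}

\begin{proof}
We may assume $\tau\le1$ and, after adding a constant to $V$, that $\Ec\ge1$. For $n\ge2$ set
\[
y_n=\frac{\delta_n+\delta_{n-1}}h\,,\qquad M_n=\Ec_n+\frac{\delta_n^2}{4h}+\frac{\kappa\,\delta_{n-1}^2}h\,,\qquad\text{where }\kappa=\frac{1-4\theta^2}8\,.
\]
The first part of Lemma \ref{lem:stable} gives
\begin{equation}\label{eq:M}
M_n-M_{n+1}\ge\kappa(\delta_n^2+\delta_{n-1}^2)/h\ge\tfrac\kappa2\,hy_n^2\,.
\end{equation}

Let $X\sim\rho_1$, and let $U$ be independent of $X$ and uniform on $\Omega$. The law of $(1-\sqrt\tau)X+\sqrt\tau\,U$ lies in $\Pc(\Omega)$, has density at most $C\tau^{-d/2}$, and is within $C\sqrt\tau$ of $\sigma_2$. Using it as a competitor for $\rho_2$, we get $M_2\le C(1+|\log\tau|)$. By \eqref{eq:M}, the same bound holds for every $hy_n^2$. Hence $hy_n^2=h^{1/8}(hy_n^2)^{7/8}y_n^{1/4}\le Cy_n^{1/4}$.

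Next, identity \eqref{eq:EL} uses only the minimality of $\rho_n$. For $\xi$ supported in the interior of $\Omega$, it bounds the total variation of $\rho_n$ there by $\Lip(V)+y_n$. On a bounded convex domain, $BV$ embeds in $L^{1+1/d}$. Jensen's inequality then gives
\[
\int\rho_n\log\rho_n\le d\log\int\rho_n^{1+1/d}\le C+C\log(1+y_n)\,.
\]
Altogether $M_n\le\Ec_n+hy_n^2\le C(1+y_n)^{1/4}$. By \eqref{eq:M},
\[
\frac1{M_{n+1}}-\frac1{M_n}\ge\frac{M_n-M_{n+1}}{M_n^2}\ge\frac{\tau\,y_n^2}{C(1+y_n)^{1/2}}\,.
\]
The left-hand sides add up to at most $1$, so $\sum_{n=2}^N\tau y_n^{3/2}\le C$. Finally, since $M_n$ is nonincreasing, $t_{n-1}\Ec_n\le\sum_{k=2}^n\tau M_k\le C$ for $2\le n\le N$.
\end{proof}

\subsection{Convergence of the whole sequence}
The following duality argument is classical.

\begin{lemma}\label{lem:unique}
If $\partial\Omega$ is smooth, \eqref{eq:fp} has at most one distributional solution.
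\end{lemma}

\begin{proof}
Let $w$ solve the Neumann heat equation, with $w(0)$ smooth, compactly supported in the interior of $\Omega$, and bounded by $1$ in absolute value. Then $w$ is smooth up to the boundary. Bernstein's function $w^2+2r|\nabla w|^2$, where $r$ denotes time, is a subsolution of the heat equation. Its outer normal derivative is nonpositive because $\Omega$ is convex. The maximum principle gives $|\nabla w(r)|\le(2r)^{-1/2}$.

Let $u$ be the difference of two solutions. Use a smooth extension of $\varphi(s)=w(t-s)$ in \eqref{eq:weak}, and take the supremum over $w(0)$. For a.e.\ $t$, this yields
\[
\|u(t)\|_{L^1}\le\Lip(V)\int_0^t\frac{\|u(s)\|_{L^1}}{\sqrt{2(t-s)}}\ed s\,.
\]
Since $\|u\|_{L^1}\le2$, iterating this inequality gives $u=0$.
\end{proof}

On a rough convex set, the space $\Dc$ can be too small to detect the boundary condition. The whole sequence may then fail to converge.

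\begin{example}[Dense corners]\label{ex:corners}
Take $d=2$, $T=1$, $V=0$, $\beta=0$ and a small $\varepsilon>0$. Let $a:[-1,1]\to[0,\pi/2]$ be continuous and concave, with $a(\pm1)=0$, with a dense set of kinks, and with $\|\pi/2-a\|_{L^2}\le\varepsilon$. Put $\Omega=\{|x_2|\le1,\ |x_1|\le a(x_2)\}$. For $\varphi\in\Dc$, the gradient vanishes at every corner, hence on all of $\partial\Omega$. So $\varphi$ is constant on $\partial\Omega$.

Let $G_t$ be the heat kernel on $\R$, and define
\[
u(t,x)=\frac1{|\Omega|}+\frac{e^{-t}\sin x_1}{10}+\eta\big(G_t(x_1-3)-G_t(x_1+3)\big)\,,
\]
where $\eta=0$ for odd $N$ and $\eta=\varepsilon$ for even $N$. This is a smooth solution of the heat equation on $[0,1]\times\Omega$, with mass one and $u\ge1/20$. Its initial value does not depend on $\eta$. Set
\[
\rho_n=u(t_n)\,,\qquad A_n=\Id+\tau\nabla\log u(t_n)\,,\qquad\sigma_n=(A_n)_\#\rho_n\,.
\]
For $N$ large, $\rho_n$ solves the minimization in \eqref{eq:scheme}. This follows from \eqref{eq:kant} with $\psi=-\tau\log\rho_n$, together with Gibbs' inequality $\Ec(\mu)\ge\la\log\rho_n,\mu\ra$.

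Let $b(t,x_2)$ be the common value of $\partial_1u$ at $x_1=\pm a(x_2)$, so that $\|b(t)\|_{L^2}\le C\varepsilon$. The field $v=u^{-1}(b-\partial_1u)e_1$ vanishes at both ends of each horizontal chord of $\Omega$, and $\partial_tu+\partial_1(uv_1)=0$. Its flow $B_n$ from time $t_n$ back to time $t_{n-1}$ therefore pushes $\rho_n$ to $\rho_{n-1}$. Moreover, $A_n-B_n=\tau u^{-1}b\,e_1+O(\tau^2)$ uniformly. Consequently, for $\varphi\in\Dc$,
\[
W_2(\sigma_n,\rho_{n-1})\le C\tau(\varepsilon+\tau)\,,\qquad
\la\varphi,\sigma_n-\rho_{n-1}\ra=\tau\int_\Omega b\,\partial_1\varphi+O(\tau^2)=O(\tau^2)\,,
\]
since $\partial_1\varphi$ has zero integral on each chord. On the other hand, $\delta_n\ge|\la x_1,\rho_n-\rho_{n-1}\ra|\ge\tau/C$. The constants $C$ here are independent of $\varepsilon$.

For all large $N$ and $2\le n\le N$, define $\mathsf E_1(\rho_{n-2},\rho_{n-1})=\sigma_n$. For all other pairs, define $\mathsf E_1(\mu_0,\mu_1)=\mu_1$. This is unambiguous: by analyticity in $x_1$, the density $u(t)$ determines the coefficient $e^{-t}$ of the sine, so a pair determines $\tau$ and $n$. For small $\varepsilon$, the bounds above show that $\mathsf E_1$ is consistent and $\frac14$-dissipative. Condition \eqref{eq:init} holds for large $N$, because $\delta_1=O(\tau)$ and $\Ec(u(t))$ has negative derivative at $t=0$. Yet $\varrho_\tau$ has different limits along odd and even $N$.
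\end{example}

\section{Conclusion}

Both convergence theorems for the EVBDF2 scheme reduce to inequality \eqref{eq:key}. For the Fokker--Planck equation, it is the sum of the consistency assumption and the first variation along one coupling. For EVI flows, it is the sum of the quadratic growth inequalities of the two minimization problems that make up a step. As in \cite{GNT}, the argument is qualitative and does not establish second-order accuracy.

\end{document}
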